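# A short proof that the Neumann square has exactly five Courant-sharp eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer and Persson Sundqvist proved that the $n$-th Neumann eigenvalue of a square has an eigenfunction with $n$ nodal domains if and only if $n\in\{1,2,4,5,9\}$. We give a short proof that can be checked by hand. It rests on one nodal inequality, which we derive from the Faber–Krahn inequality.

## 1. Introduction

Let $S=[0,\pi]^2$. The Neumann eigenvalues $0=\lambda_1<\lambda_2\le\lambda_3\le\cdots$ of the square are the numbers $p^2+q^2$ with integers $p,q\ge0$. The eigenfunctions with eigenvalue $\lambda$ are the nonzero real sums

$$
u(x,y)=\sum_{p^2+q^2=\lambda}c_{pq}\cos px\,\cos qy. \tag{1}
$$

Let $\mu(u)$ be the number of nodal domains of $u$, that is, of components of $\{u\neq0\}$ in the open square. Courant's theorem says that $\mu(u)\le n$ when $\lambda=\lambda_n$. The cases of equality are called *Courant sharp*.

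**Theorem** (Helffer–Persson Sundqvist [5]). *The eigenvalue $\lambda_n$ has an eigenfunction with exactly $n$ nodal domains if and only if $n\in\{1,2,4,5,9\}$.*

**Previous work.** The Dirichlet analogue is due to Pleijel [9], with details supplied by Bérard and Helffer [1]. Following Pleijel, the proof in [5] applies the Faber–Krahn inequality to the interior nodal domains and counts the others by boundary zeros. For $\lambda>0$ this gives

$$
\mu(u)\le \frac{\pi}{j^2}\lambda+4\lfloor\sqrt\lambda\rfloor, \tag{2}
$$

where $j=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$. Inequality (2) leaves the range $n\le208$, or $\lambda\le244$. To treat this range, [5] uses three symmetric versions of Courant's theorem, folding arguments, and separate studies of ten eigenspaces. These studies involve critical points, deformation of nodal sets, Stern's chessboard argument and computer-drawn figures.

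I know of no simpler proof in the literature. The extension to small Robin parameters by Gittins and Helffer [3] follows the same route.

**What is new.** We essentially halve the boundary term in (2).

**Proposition.** *Let $u$ be as in (1), and let $Z$ be the number of its zeros on $\partial S$. Then $Z\le4\lfloor\sqrt\lambda\rfloor$ and*

$$
\mu(u)\le\frac{\pi}{j^2}\lambda+\frac Z2+1. \tag{3}
$$

The idea is that a nodal domain meeting one side can be reflected across that side. It therefore has at least half the area that Faber–Krahn requires of an interior domain, and only half of it need be charged to the boundary zeros.

Comparing (3) with the list of eigenvalues below $68$ leaves seven unwanted eigenvalues, and three short observations remove them. We use no deformation argument, critical-point analysis, figure or computer, nor any version of Courant's theorem.

The overall scheme is Pleijel's. Reflecting boundary domains before applying Faber–Krahn is a known device, used for smooth domains by Léna [7] and by Gittins and Léna [4]. The contribution here is to combine it with an exact count of sides and corners, which makes the bound effective at the bottom of the spectrum.

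**The one external result.** The Faber–Krahn inequality (see [6, §3.2]) says that the first Dirichlet eigenvalue of a bounded open set $U\subset\mathbb R^2$ of area $|U|$ is at least $\pi j^2/|U|$. We use it in the following form.

> **(FK)** If $-\Delta u=\lambda u$ on $\mathbb R^2$ and $U$ is a bounded component of $\{u\ne0\}$, then $\lambda|U|\ge\pi j^2$.

No regularity of $\partial U$ is needed. Indeed, $u$ is smooth and vanishes on $\partial U$, so $u|_U\in H^1_0(U)$ (see [2, Theorem 9.17] and the remark following it). Hence $\lambda$ is a Dirichlet eigenvalue of $U$.

## 2. Proof of the Proposition

Throughout, $P=\lfloor\sqrt\lambda\rfloor$, and the sides of $S$ are closed segments.

**Step 1: boundary zeros.** In (1), $q$ is determined by $p$. So no terms cancel in the restriction $\sum\pm c_{pq}\cos px$ of $u$ to a horizontal side. This restriction is therefore a nonzero polynomial of degree at most $P$ in $\cos x$, and has at most $P$ zeros in $[0,\pi]$. The same holds on the vertical sides. Hence $Z\le4P$.

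**Step 2: reflection.** We work with the components $D$ of $\{u\neq0\}$ in the closed square $S$. They correspond bijectively to the nodal domains, because a small disc centred on $\partial S$ meets the open square in a nonempty connected set. Let $t(D)$ be the number of sides that $D$ meets, and $k(D)$ the number of corners that it contains. We claim:

$$
\text{if $D$ does not meet two opposite sides, then}\quad \frac{\lambda|D|}{\pi j^2}\ge2^{-t(D)}. \tag{4}
$$

Formula (1) defines $u$ on all of $\mathbb R^2$. It satisfies $u\circ F=u$, where $F:\mathbb R^2\to S$ is the folding map

$$
F(x,y)=\bigl(\operatorname{dist}(x,2\pi\mathbb Z),\ \operatorname{dist}(y,2\pi\mathbb Z)\bigr).
$$

The lines $x\in\pi\mathbb Z$ and $y\in\pi\mathbb Z$ cut the plane into tiles, and $F$ maps each tile isometrically onto $S$.

Let $U$ be the component of $\{u\ne0\}$ in $\mathbb R^2$ that contains $D$. The set $F(U)$ is connected, contains $D$, and contains no zero of $u$. Thus $F(U)=D$, and $U$ has area at most $|D|$ in each tile.

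If $D$ misses the side $x=0$, then $U$ misses the lines $x\in2\pi\mathbb Z$. If $D$ misses the side $x=\pi$, then $U$ misses the lines $x\in\pi+2\pi\mathbb Z$. So the connected set $U$ lies in one column of tiles if $D$ meets no vertical side, and in two columns if $D$ meets exactly one. The same holds for rows.

Under the hypothesis of (4), $U$ therefore lies in $2^{t(D)}$ tiles. It is bounded, $|U|\le2^{t(D)}|D|$, and (FK) gives (4).

**Step 3: summation.** Every $D$ satisfies

$$
1\le\frac{\lambda|D|}{\pi j^2}+\frac{t(D)}2-\frac{k(D)}4. \tag{5}
$$

This follows from (4) by considering which sides $D$ meets:

| Sides met | none | one | two adjacent | two opposite | three | four |
|---|:-:|:-:|:-:|:-:|:-:|:-:|
| $k$ is at most | 0 | 0 | 1 | 0 | 2 | 4 |
| $t/2-k/4$ is at least | 0 | 1/2 | 3/4 | 1 | 1 | 1 |
| the area term is at least | 1 | 1/2 | 1/4 | 0 | 0 | 0 |

Suppose that $u$ vanishes at exactly $z$ corners, so that $\sum_Dk(D)=4-z$. The other $Z-z$ boundary zeros cut the four sides into $Z-z+4$ intervals. Apart from zeros at its ends, each interval lies in a single $D$. Hence $\sum_Dt(D)\le Z-z+4$. Also $\sum_D|D|\le\pi^2$. Summing (5) gives

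$$
\mu(u)\le\frac{\pi}{j^2}\lambda+\frac{Z-z+4}{2}-\frac{4-z}{4}\le\frac{\pi}{j^2}\lambda+\frac Z2+1.\qquad\blacksquare
$$

## 3. Proof of the Theorem

### The five cases occur

The functions

$$
1,\qquad \cos x,\qquad \cos x\cos y,\qquad \cos2x+\cos2y,\qquad \cos2x\cos2y
$$

have eigenvalues $\lambda_1=0$, $\lambda_2=1$, $\lambda_4=2$, $\lambda_5=4$ and $\lambda_9=8$. They have $1,2,4,5$ and $9$ nodal domains respectively. For the fourth, note that it equals $2\cos(x+y)\cos(x-y)$, whose zero set in $S$ consists of the four segments joining midpoints of adjacent sides.

### Reduction to a short list

Conversely, suppose that $u$ has eigenvalue $\lambda=\lambda_n$ and that $\mu(u)=n$. Let

$$
m(\lambda)=1+\#\{(p,q)\in\mathbb Z_{\ge0}^2:\ p^2+q^2<\lambda\}
$$

be the first index at which $\lambda$ occurs. Since $j>2.4$, we have $\pi/j^2<0.55$. The Proposition gives

$$
m(\lambda)\le n\le0.55\lambda+\frac Z2+1. \tag{6}
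$$

In particular, since $Z\le4P$,

$$
m(\lambda)\le B(\lambda):=\lfloor0.55\lambda\rfloor+2P+1. \tag{7}
$$

The unit squares $[p,p+1)\times[q,q+1)$ with $p^2+q^2<\lambda$ cover the open quarter disc of radius $\sqrt\lambda$. Thus $m(\lambda)\ge1+\pi\lambda/4$, and (7) gives $(\pi/4-0.55)\lambda\le2P$. As $\pi/4-0.55>4/17$, for $\lambda>0$ we get $P^2\le\lambda<8.5P$. Hence $P\le8$ and $\lambda<68$.

Here are all the eigenvalues below $68$, with their representations $p^2+q^2$, $p\ge q$. From one column to the next, $m$ increases by the multiplicity: $2$ for each pair with $p>q$, and $1$ for a pair with $p=q$.

| $\lambda$ | 0 | 1 | 2 | 4 | 5 | 8 | 9 | 10 | 13 | 16 | 17 |
|---|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|
| $p,q$ | 0,0 | 1,0 | 1,1 | 2,0 | 2,1 | 2,2 | 3,0 | 3,1 | 3,2 | 4,0 | 4,1 |
| $m$ | 1 | 2 | 4 | 5 | 7 | 9 | 10 | 12 | 14 | 16 | 18 |
| $B$ | 1 | 3 | 4 | 7 | 7 | 9 | 11 | 12 | 14 | 17 | 18 |

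| $\lambda$ | 18 | 20 | 25 | 26 | 29 | 32 | 34 | 36 | 37 | 40 |
|---|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|
| $p,q$ | 3,3 | 4,2 | 5,0; 4,3 | 5,1 | 5,2 | 4,4 | 5,3 | 6,0 | 6,1 | 6,2 |
| $m$ | 20 | 21 | 23 | 27 | 29 | 31 | 32 | 34 | 36 | 38 |
| $B$ | 18 | 20 | 24 | 25 | 26 | 28 | 29 | 32 | 33 | 35 |

| $\lambda$ | 41 | 45 | 49 | 50 | 52 | 53 | 58 | 61 | 64 | 65 |
|---|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|
| $p,q$ | 5,4 | 6,3 | 7,0 | 7,1; 5,5 | 6,4 | 7,2 | 7,3 | 6,5 | 8,0 | 8,1; 7,4 |
| $m$ | 40 | 42 | 44 | 46 | 49 | 51 | 53 | 55 | 57 | 59 |
| $B$ | 35 | 37 | 41 | 42 | 43 | 44 | 46 | 48 | 52 | 52 |

So (7) forces $\lambda\le17$ or $\lambda=25$. The simple eigenvalues $0,2,8$ give $n=1,4,9$. The others fall into three groups.

### (a) $\lambda=5,13,17,25$

Since $\lambda$ is odd, $p+q$ is odd in every term of (1). Hence

$$
u(\pi-x,\pi-y)=-u(x,y).
$$

This half-turn exchanges the positive and negative nodal domains, so $n$ is even. (This observation goes back to Leydold [8] and is also used in [1, 5].) The half-turn also pairs the boundary zeros, so $Z$ is even.

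Suppose that $Z=4P$. By Step 1, each side then has exactly $P$ zeros, and no corner is a zero. A nonzero polynomial of degree at most $P$ with $P$ distinct roots has only simple roots. So $u$ changes sign exactly $2P$ times along two sides leading from $(0,0)$ to $(\pi,\pi)$. This contradicts $u(\pi,\pi)=-u(0,0)\neq0$.

Thus $Z\le4P-2$, and by (6), $n$ is an even integer not exceeding $0.55\lambda+2P$. This gives $n\le6,12,16,22$ respectively, whereas $m(\lambda)=7,14,18,23$. All four eigenvalues are excluded.

### (b) $\lambda=1,4,9,16$

Here $u=a\cos Px+b\cos Py$. By symmetry we may assume $|a|\ge|b|$. We claim that $Z\le2P$.

If $|a|>|b|$, there are no zeros on the vertical sides, and the claim follows from Step 1. If $|a|=|b|$, then both cosines equal $\pm1$ at a boundary zero. Such a zero is one of the $4P$ boundary points of the form $(r\pi/P,s\pi/P)$ with $r,s\in\mathbb Z$. At these points $u=(-1)^ra+(-1)^sb$, which vanishes at every second point around $\partial S$. This proves the claim.

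Now (6) gives $n\le0.55P^2+P+1$, that is, $n\le2,5,8,13$ respectively. Since $m(\lambda)=2,5,10,16$, only $n=2$ and $n=5$ remain.

### (c) $\lambda=10$

We factor the eigenfunction, as in the Dirichlet case [1, §3.1]:

$$
u=a\cos3x\cos y+b\cos x\cos3y=\cos x\cos y\,\bigl(2a\cos2x+2b\cos2y-a-b\bigr).
$$

The nodal lines $x=\pi/2$ and $y=\pi/2$ cut the open square into four open quarters. On each quarter, $\cos x\cos y$ has constant sign, and $(\cos2x,\cos2y)$ is a homeomorphism onto $(-1,1)^2$. In these coordinates the last factor is affine, so its positive and negative sets are convex. Each quarter thus contains at most two nodal domains. Hence $n\le8<12=m(10)$, and this eigenvalue is excluded.

Therefore $n\in\{1,2,4,5,9\}$. $\blacksquare$

## References

1. P. Bérard and B. Helffer, *Dirichlet eigenfunctions of the square membrane: Courant's property, and A. Stern's and Å. Pleijel's analyses*, Springer Proceedings in Mathematics & Statistics (2015); arXiv:1402.6054.
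2. H. Brezis, *Functional Analysis, Sobolev Spaces and Partial Differential Equations*, Springer, 2011.
3. K. Gittins and B. Helffer, *Courant-sharp Robin eigenvalues for the square: the case with small Robin parameter*, arXiv:1903.10562.
4. K. Gittins and C. Léna, *Upper bounds for Courant-sharp Neumann and Robin eigenvalues*, arXiv:1810.09950.
5. B. Helffer and M. Persson Sundqvist, *Nodal domains in the square—the Neumann case*, Mosc. Math. J. **15** (2015), 455–495; arXiv:1410.6702.
6. A. Henrot, *Extremum Problems for Eigenvalues of Elliptic Operators*, Birkhäuser, 2006.
7. C. Léna, *Pleijel's nodal domain theorem for Neumann and Robin eigenfunctions*, Ann. Inst. Fourier **69** (2019), 283–301; arXiv:1609.02331.
8. J. Leydold, *On the number of nodal domains of spherical harmonics*, Topology **35** (1996), 301–321.
9. Å. Pleijel, *Remarks on Courant's nodal line theorem*, Comm. Pure Appl. Math. **9** (1956), 543–550.
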